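\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\median}{\operatorname{median}}
\newcommand{\dist}{\operatorname{dist}}
\newcounter{last}

\begin{document}

\title{Necklaces and Convolutions by Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bremner et al.\ showed that two necklaces of $n$ beads can be aligned
optimally in subquadratic time under the $\ell_1$ and $\ell_\infty$ norms,
and that $(\median,+)$ and $(\min,+)$ convolution are subquadratic too.
We give a short, self-contained proof of their time bounds.
On the real RAM, we make the obvious comparisons in small batches and cache
the outcome of each batch under a short key.
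One lemma, proved by sorting and counting, replaces both high-dimensional
dominance reporting and the detour through all-pairs shortest paths.
It gives $O(n^2(\lg\lg n)^2/\lg n)$ time for $\ell_1$ alignment and
$(\median,+)$ convolution, and $O(n^2(\lg\lg n)^2/\lg^2 n)$ time for
$\ell_\infty$ alignment and $(\min,+)$ convolution.
The second bound is smaller than theirs by a factor of $\lg\lg n$.
\end{abstract}

\section{Introduction}

How little machinery does it take to align two necklaces in less than
quadratic time?
Each necklace has $n$ beads on a circle, and we may rotate one of them before
pairing its beads with those of the other.
Toussaint \cite{Toussaint} met this problem while comparing musical rhythms,
solved the $\ell_1$ version in quadratic time, and asked for something faster.
Bremner, Chan, Demaine, Erickson, Hurtado, Iacono, Langerman,
P\u{a}tra\c{s}cu, and Taslakian \cite{BCD} answered him, and along the way
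gave the first subquadratic algorithms for two kinds of convolution.
We reprove their bounds, with a table of cached answers as the main tool.

\paragraph{Necklace alignment problem.}
The input is a pair of sorted vectors $\langle x_0,\dots,x_{n-1}\rangle$ and
$\langle y_0,\dots,y_{n-1}\rangle$ with entries in $[0,1)$.
Distance around the circle is $\dist(u,v)=\min_{k\in\Z}|u-v-k|$.
The \emph{$\ell_p$ necklace alignment problem} asks for an offset $c$ and a
bijection $\pi$ minimizing the $\ell_p$ norm of the $n$ numbers
$\dist(x_i+c,y_{\pi(i)})$.
In \cite{BCD} the bijection must be a cyclic shift; by
Theorem~\ref{unroll}, this makes no difference.

\paragraph{Convolution.}
Given real vectors $\vec u$ and $\vec v$ of length $n$, their
\emph{$(\min,+)$} and \emph{$(\median,+)$ convolutions} list, for
$0\le k<n$, the minimum and the median of $u_0+v_k,\dots,u_k+v_0$.
Bremner et al.\ compute them in $O(n^2/\lg n)$ and
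$O(n^2(\lg\lg n)^2/\lg n)$ time by encoding blocks of the input as
high-dimensional points and reporting dominating pairs \cite{Chan08}.
They then improve the first bound to $O(n^2(\lg\lg n)^3/\lg^2n)$ by a
reduction to $(\min,+)$ matrix multiplication.
That step takes as a black box Chan's shortest-paths algorithm \cite{Chan10},
which combines geometric partitions in nearly logarithmic dimension with word
packing.

Faster algorithms have appeared since.
Chan \cite{Chan19} saved a second logarithmic factor for $(\median,+)$
convolution, up to powers of $\lg\lg n$, using cuttings and bit packing.
For $(\min,+)$ convolution, the reduction of \cite{BCD} transfers the
improvements of Han and Takaoka \cite{HT} and those of the polynomial method
\cite{Williams,CW}.
It now even gives $O(n^{2-\delta})$ time for a constant $\delta>0$, by the
breakthrough of Alman and Vassilevska Williams \cite{AV} and its
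derandomization for real inputs by Chan, Itakura, Ma, and Yu \cite{CIMY}.
That route needs an algebraic algorithm for selected entries of a matrix
product, simplified in \cite{KL}, and a further reduction to handle real
numbers.
The shorter route through subset convolution in \cite{CIMY} is randomized and
is for integer inputs.
We do not compete with these running times; our aim is a short proof.

\paragraph{Connections to $X+Y$.}
Both convolutions ask for one order statistic from each antidiagonal of a
matrix of pairwise sums.
Fredman \cite{FredmanXY,FredmanAPSP} contributed two ideas about such
matrices, and we use both, as \cite{BCD} does.
A comparison of two sums is a comparison of two differences, one from each
input; and few orderings of these differences are possible.
When only comparisons are charged, Kane, Lovett, and Moran \cite{KLM} have
since shown that all of $X+Y$ can be sorted at near-linear cost.

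\paragraph{Our results.}
We recover all the running times of \cite{BCD} by deterministic algorithms.
On the real RAM, we obtain:
\begin{enumerate}
\item $O(n\lg n)$ time for $\ell_2$ alignment, with the usual extension to
  even $p$ (Section~\ref{sec:two}).
\item $O(n^2(\lg\lg n)^2/\lg^2n)$ time for $\ell_\infty$ alignment and
  $(\min,+)$ convolution (Section~\ref{sec:inf}).
  This implies both real RAM bounds of \cite{BCD} for these problems.
\item $O(n^2(\lg\lg n)^2/\lg n)$ time for $\ell_1$ alignment and
  $(\median,+)$ convolution (Section~\ref{sec:one}).
\setcounter{last}{\value{enumi}}
\end{enumerate}
In the nonuniform linear decision tree model, which charges only for sign
tests of affine functions of the input, we obtain:
\begin{enumerate}
\setcounter{enumi}{\value{last}}
\item $O(n\sqrt n)$ tests for $\ell_\infty$ alignment and $(\min,+)$
  convolution (Section~\ref{sec:inf}).
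\item $O(n\sqrt{n\lg n})$ tests for $\ell_1$ alignment and $(\median,+)$
  convolution (Section~\ref{sec:one}).
\end{enumerate}
In items 2 and 3, real numbers are only added, subtracted, and compared,
apart from a final halving.
Integers have $O(\lg n)$ bits and serve as counters and array indices; no
bitwise operations are needed.
We cite only two results without proof.
The fast Fourier transform computes an ordinary convolution of length $n$ in
$O(n\lg n)$ time \cite{CT}, and the $r$th smallest of $N$ numbers can be found
with $O(N)$ time and comparisons \cite{BFPRT}.

The simplification lies in items 2 and 3, which both follow from
Lemma~\ref{cache}.
Let $w=\Theta(\lg n/\lg\lg n)$.
The naive algorithm can advance $w$ running minima by $w$ steps each while
reading only $2w$ of the $x_i$.
A coarse description of those $2w$ numbers fits in one array index, and it
almost always determines the outcome of all $w^2$ comparisons.
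One lookup therefore saves both logarithmic factors.

The ingredients of that lemma are old.
Tabulating small subproblems is the Four Russians method \cite{ADKF}, brought
to $(\min,+)$ problems by Fredman \cite{FredmanAPSP}.
Comparing numbers by quantile, and treating near-ties by brute force, is the
idea of Matou\v{s}ek's dominance algorithm \cite{Matousek}.
The closest earlier arguments are Chan's \cite{Chan10,Chan19}, in which one
logarithmic factor comes from geometry and another from packed words.
Our quantiles are a crude substitute for his geometric partitions, and our
cache makes a separate word-packing stage unnecessary.
Items 1, 4, and 5 follow the route of \cite{BCD}; for completeness we include
short proofs of the lemmas that they quote.

\section{From the Circle to the Line}

Extend both necklaces to nondecreasing sequences indexed by $\Z$, setting
$x_{i+n}=x_i+1$ and $y_{j+n}=y_j+1$.
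For $0\le s<n$, define \emph{diagonal $s$} to be the vector with entries
\[
  e_s(i)=x_i-y_{i+s},\qquad 0\le i<n.
\]
The usual uncrossing argument reduces alignment to a question about diagonals.

\begin{theorem}\label{unroll}
Let $1\le p\le\infty$.
If $s\in\{0,\dots,n-1\}$ and $c\in\R$ minimize the $\ell_p$ norm of
$\langle e_s(i)+c\rangle_{0\le i<n}$, then the offset $c\bmod1$ and the
bijection $i\mapsto(i+s)\bmod n$ form an optimal alignment.
\end{theorem}

\begin{proof}
Since $\dist(u,v)\le|u-v|$, that alignment costs at most that norm.
It remains to find, for any alignment $(c,\pi)$, a pair whose norm is at most
the cost of the alignment.

Choose $j(i)\equiv\pi(i)\pmod n$ with
$|x_i+c-y_{j(i)}|=\dist(x_i+c,y_{\pi(i)})$, and extend $j$ to a bijection of
$\Z$ by $j(i+n)=j(i)+n$.
The terms $x_i+c-y_{j(i)}$ have period $n$.
If $j(i)>j(i+1)$ for some $i$, exchange these two values in every period.
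Two terms of a period are replaced by two numbers that lie between them and
have the same sum, so by convexity the norm does not increase.
The nonnegative integer $\sum_{h=0}^{n-1}(j(h)-h)^2$ drops by
$2(j(i)-j(i+1))$, so the process stops.
Then $j$ is an increasing bijection of $\Z$, so $j(i)=i+s+kn$ for some
$0\le s<n$ and $k\in\Z$.
The pair $(s,c-k)$ is as required.
\end{proof}

From now on, $x_0,\dots,x_{n-1}$ and $y_0,\dots,y_{2n-1}$ may be arbitrary
real numbers, with diagonals defined as above.
Sections \ref{sec:inf} and \ref{sec:one} solve two problems about them.
\begin{itemize}
\item \emph{Diagonal minima}: find the smallest entry of each diagonal.
\item \emph{Diagonal sums}: given $r_0,\dots,r_{n-1}\in\{0,\dots,n\}$, find
  $F_s(r_s)$ for each $s$, where $F_s(r)$ is the sum of the $r$ smallest
  entries of diagonal $s$.
\end{itemize}
Call a number \emph{huge} if it exceeds three times the largest absolute value
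in the input; one can be found in $O(n)$ time.
By appending huge values to $\vec x$ and zeros to $\vec y$, we may assume in
both problems that $n$ is a large power of two.

\section{$\ell_2$ Alignment and Ordinary Convolution}\label{sec:two}

We follow \cite{BCD}, where the case $p=2$ is also credited to Clifford et al.

\begin{theorem}
The $\ell_2$ alignment problem takes $O(n\lg n)$ time on a real RAM.
For any fixed even $p$, the $\ell_p$ problem takes $O(p^2n\lg n)$ time plus $n$
minimizations of a univariate polynomial of degree $p$.
\end{theorem}

\begin{proof}
For each $s$, the objective in Theorem~\ref{unroll}, raised to the power $p$,
is a polynomial in $c$:
\[
  \sum_i(e_s(i)+c)^p=\sum_{a+b\le p}\frac{(-1)^b\,p!}{a!\,b!\,(p-a-b)!}\,
  c^{p-a-b}\sum_i x_i^a\,y_{i+s}^b .
\]
The inner sum is entry $n-1+s$ of the ordinary convolution of
$\langle x_{n-1}^a,\dots,x_0^a\rangle$ with
$\langle y_0^b,\dots,y_{2n-1}^b\rangle$.
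So $O(p^2)$ convolutions give all $n$ polynomials.
We minimize each and keep the best; for $p=2$ this is done by formula.
\end{proof}

For $p\ge4$, the bound $O(p^2n\lg n)$ of \cite{BCD} tacitly treats such a
minimization as a constant-time operation.
Under that convention, the two bounds agree.

\section{$\ell_\infty$ Alignment and $(\min,+)$ Convolution}\label{sec:inf}

\subsection{Reduction to Diagonal Minima}

\begin{theorem}\label{redmin}
Both $\ell_\infty$ alignment and $(\min,+)$ convolution reduce in $O(n)$ time
to at most two instances of diagonal minima.
\end{theorem}

\begin{proof}
Negating $\vec x$ and $\vec y$ turns maxima into minima, so two instances give
the minimum $\alpha_s$ and maximum $\beta_s$ of every diagonal.
The least value of $\max_i|e_s(i)+c|$ is $(\beta_s-\alpha_s)/2$, attained at
$c=-(\alpha_s+\beta_s)/2$.
Choose the best $s$ and apply Theorem~\ref{unroll}.

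To convolve $\vec u$ and $\vec v$, put $x_i=u_i$, put $y_j=-v_{n-1-j}$ for
$j<n$, and put $y_j=-M$ for $j\ge n$, with $M$ huge.
Diagonal $n-1-k$ then consists of $u_0+v_k,\dots,u_k+v_0$, followed by entries
larger than all of these.
\end{proof}

\subsection{Diagonal Minima in the Decision Tree Model}

Let $d\le n$ be a power of two.
For multiples $a,b$ of $d$ in $[0,n)$, a \emph{tile} consists of the entries
$e_{b+s}(a+i)$ with $0\le i,s<d$.
It depends only on its \emph{$x$-window} $X=\langle x_a,\dots,x_{a+d-1}\rangle$
and its \emph{$y$-window} $Y=\langle y_{a+b},\dots,y_{a+b+2d-1}\rangle$.
Inside a tile we use local coordinates, in which \emph{position} $i$ of
diagonal $s$ holds $X_i-Y_{i+s}$.
Fredman's observation about differences reads
\begin{equation}\label{trick}
  (X_i-Y_{i+s})-(X_{i'}-Y_{i'+s})=(X_i-X_{i'})-(Y_{i+s}-Y_{i'+s}).
\end{equation}
Let $\Delta$ list the differences of all ordered pairs of values from a common
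window, each tagged with its window.
There are $n/d$ $x$-windows and fewer than $2n/d$ $y$-windows, so
$|\Delta|\le9nd$.

The only geometry in this paper is the following standard count
(see \cite{Buck}).

\begin{lemma}\label{signs}
Any $h$ affine functions on $\R^m$ take at most $(2h+1)^m$ sign vectors in
$\{-,0,+\}^h$.
\end{lemma}

\begin{proof}
Let $f(h,m)$ be the maximum, so $f(0,m)=f(h,0)=1$.
The points sharing a sign vector for the first $h-1$ functions form a convex
set.
The last function splits such a set into at most three parts, and splits it
only if the function is nonconstant and its zero hyperplane meets the set.
By induction, $f(h,m)\le f(h-1,m)+2f(h-1,m-1)\le(2h-1)^{m-1}(2h+1)$.
\end{proof}

The next lemma is a case of Fredman's sorting theorem \cite{FredmanXY}.

\begin{lemma}\label{sortdiff}
After $O(nd+n\lg n)$ tests, a linear decision tree knows the order of every
diagonal within every tile.
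\end{lemma}

\begin{proof}
By \eqref{trick}, it suffices to sort $\Delta$.
Break ties by a fixed numbering, and let $\Gamma$ be the set of orders of
$\Delta$ that arise from some input.
Lemma~\ref{signs}, with $h=|\Delta|^2$ and $m=3n$, gives
$\lg|\Gamma|=O(n\lg n)$.

Insert the members of $\Delta$ one at a time into a sorted list.
Among the orders consistent with the answers so far, pick a median gap for the
new member: at most half of those orders put it in an earlier gap, and at most
half in a later one.
Compare it with the ends of that gap.
Either the insertion is finished, or at most half of the orders survive and we
try again.
This takes at most $2|\Delta|+2\lg|\Gamma|$ tests in all.
Comparing neighbors in the final list reveals the ties.
\end{proof}

\begin{theorem}\label{mintree}
Diagonal minima can be found with $O(n\sqrt n)$ tests.
\end{theorem}

\begin{proof}
After Lemma~\ref{sortdiff}, each diagonal has $n/d$ candidates left, one per
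tile.
The total is $O(nd+n\lg n+n^2/d)$ tests.
Take $d=\Theta(\sqrt n)$.
\end{proof}

\subsection{Diagonal Minima on the Real RAM via Caching}\label{sec:cache}

Fix a small constant $\varepsilon>0$.
Let $w$ be the largest power of two with $w\lg w\le\varepsilon\lg n$, and use
tiles of size $d=w^2$.
Then $w=\Theta(\lg n/\lg\lg n)$, and each quantity of the form $w^{O(w)}$
below is $O(\sqrt n)$ if $\varepsilon$ is small enough.

A \emph{task} is a deterministic $O(d)$-time procedure that runs on a tile, in
local coordinates, and returns an $O(\lg n)$-bit integer.
It learns about the tile only by comparing two entries of the same diagonal.
It also comes with a set $S$ of at most $2w$ positions, independent of the
tile, and it compares only entries at positions in $S$.

\begin{lemma}\label{cache}
Fix a numbered family of at most $d^{w+1}$ tasks.
Any adaptive sequence of $T$ executions of these tasks, with at most $d^2$ on
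each tile, can be carried out in $O(T+n^2/d)$ time.
\end{lemma}

\begin{proof}
\emph{Classes.}
Sort $\Delta$ in $O(nd\lg n)$ time, and call every
$\lceil|\Delta|/d^6\rceil$th member a \emph{threshold}.
There are at most $d^6$ thresholds.
They divide the real line into \emph{classes}: the thresholds themselves, and
the open intervals that remain.
An open class contains fewer than $|\Delta|/d^6$ members of $\Delta$.
Hence at most $|\Delta|^2/d^6=O(n^2/d^4)$ pairs of members share an open class.

Call a tile \emph{bad} if a difference from its $x$-window and a difference
from its $y$-window share an open class, and \emph{good} otherwise.
Two windows determine at most one tile.
So there are $O(n^2/d^4)$ bad tiles, and we can mark them by listing the pairs
just counted.
On bad tiles we run the tasks directly, at a total cost of
$O(n^2/d^4)\cdot d^2\cdot O(d)=O(n^2/d)$.

\emph{Types.}
The \emph{type} of an $x$-window $X$ for a task is the matrix of the classes of
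$X_i-X_{i'}$, for $i,i'\in S$.
It is determined by the signs of $X_i-X_{i'}-t$ for all thresholds $t$.
These are at most $4w^2d^6$ affine functions of at most $2w$ variables, so by
Lemma~\ref{signs} each task has only $w^{O(w)}$ types.
We compute the type of every $x$-window for every task, and number the distinct
types of each task by sorting them.
This takes $n\,w^{O(w)}\lg n=O(n^{3/2}\lg n)$ time.

\emph{The cache.}
On a good tile, the result of a task depends only on the $y$-window and the
type of the $x$-window.
Indeed, by \eqref{trick}, each of its comparisons is between a difference
$\delta=X_i-X_{i'}$, whose class is recorded in the type, and a difference
$\eta$ from the $y$-window.
If their classes differ, the classes decide the comparison.
If their classes agree, then that class is a single point because the tile is
good, and so $\delta=\eta$.

We therefore keep an array indexed by $y$-window, task, and type number.
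To execute a task on a good tile, we read the corresponding cell in $O(1)$
time.
If the cell is empty, we run the task directly and store its result there.
The array has $n\,w^{O(w)}=O(n^{3/2})$ cells, and each is filled at most once,
in $O(d)$ time.
\end{proof}

\begin{theorem}\label{minram}
Diagonal minima can be found in $O(n^2(\lg\lg n)^2/\lg^2n)$ time on a real RAM.
\end{theorem}

\begin{proof}
Define a task for each tuple $(i,s,c_0,\dots,c_{w-1})$ with entries in
$\{0,\dots,d-1\}$, where $i$ and $s$ are multiples of $w$:
\begin{quote}
For each $j<w$, replace $c_j$ by the position of the smallest entry of diagonal
$s+j$ among the positions $c_j,i,i+1,\dots,i+w-1$, taking the first in case of
a tie.
Return the new $(c_0,\dots,c_{w-1})$, written as a number in base $d$.
\end{quote}
This makes $w^2=d$ comparisons and uses only the positions
$S=\{c_0,\dots,c_{w-1}\}\cup\{i,\dots,i+w-1\}$.
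There are $w^2d^w=d^{w+1}$ such tasks.

Split each tile into $w$ strips of $w$ consecutive diagonals.
For the strip that begins at diagonal $s$, start with all $c_j=0$ and execute
the tasks with $i=0,w,\dots,d-w$, passing each result to the next task.
The last result locates the minimum of every diagonal in the strip.
Read off its $w$ digits from a precomputed table, and update the overall minima
of these $w$ diagonals.

Each of the $(n/d)^2$ tiles needs $w^2=d$ executions and $O(d)$ further time.
By Lemma~\ref{cache}, the total is $O(n^2/d)=O(n^2/w^2)$.
\end{proof}

Theorems \ref{redmin}, \ref{mintree}, and \ref{minram} now give items 2 and 4.

\begin{corollary}
Both $\ell_\infty$ necklace alignment and $(\min,+)$ convolution take
$O(n^2(\lg\lg n)^2/\lg^2n)$ time on a real RAM, and $O(n\sqrt n)$ tests in the
nonuniform linear decision tree model.
\end{corollary}

\section{$\ell_1$ Alignment and $(\median,+)$ Convolution}\label{sec:one}

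\subsection{Reduction to Diagonal Sums}

The median of a diagonal gives the best offset for that shift.
To compare shifts we also need their costs, which is why we compute sums.

\begin{theorem}\label{redsum}
Both $\ell_1$ alignment and $(\median,+)$ convolution reduce in $O(n)$ time to
$O(1)$ instances of diagonal sums.
\end{theorem}

\begin{proof}
The $r$th smallest entry of diagonal $s$ is $F_s(r)-F_s(r-1)$.
With the encoding from Theorem~\ref{redmin}, this gives any prescribed order
statistic of $u_0+v_k,\dots,u_k+v_0$, for all $k$ at once.

For alignment, pair the $j$th smallest entry of diagonal $s$ with the $j$th
largest, for $j\le n/2$.
A pair contributes at least its difference to $\sum_i|e_s(i)+c|$, with equality
when $-c$ lies between its two members.
Taking $-c$ to be a median achieves equality for all pairs, and makes the
unpaired term zero if $n$ is odd.
So the cost of shift $s$ is
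$F_s(n)-F_s(\lceil n/2\rceil)-F_s(\lfloor n/2\rfloor)$.
Choose the best $s$ and apply Theorem~\ref{unroll}.
\end{proof}

We will sort short pieces of each diagonal and then select among them.
The selection bound is due to Frederickson and Johnson \cite{FJ}.

\begin{lemma}\label{select}
Suppose we have constant-time access to $m$ sorted lists of total length
$N\ge m$, and let $0\le r\le N$.
With $O(m\lg(2N/m))$ time and comparisons, we can find prefixes of the lists
that together hold the $r$ smallest elements.
\end{lemma}

\begin{proof}
Break ties by list and then by position.
We repeatedly accept elements from the fronts of the lists or reject elements
from the backs.
Let $N$ now count the remaining elements, and $r$ those still to be accepted.
If $N<4m$, finish by linear-time selection.

Otherwise put $g=\lfloor N/(4m)\rfloor\ge N/(8m)$, and suppose first that
$r\ge N/2$.
Cut each list, from the front, into groups of $g$, with fewer than $g$ elements
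left over.
There are between $3m$ and $8m$ groups.
In $O(m)$ time, select the $m$ groups with the smallest last elements, and let
$v$ be the largest of these last elements.
In each list the selected groups form a prefix, and fewer than $g$ further
elements are at most $v$.
So at most $2mg\le N/2\le r$ elements are at most $v$, and we may accept all the
selected groups.
If $r<N/2$, the mirror image of this step rejects $mg$ elements.
Either way, $O(m)$ time removes at least $N/8$ elements, and the bound follows.
\end{proof}

\subsection{Diagonal Sums in the Decision Tree Model}

\begin{theorem}\label{sumtree}
Diagonal sums can be found with $O(n\sqrt{n\lg n})$ tests.
\end{theorem}

\begin{proof}
After Lemma~\ref{sortdiff}, each diagonal consists of $n/d$ sorted lists of
length $d$.
Lemma~\ref{select} identifies its $r_s$ smallest entries with
$O((n/d)\lg d)$ tests, and their sum is then a known linear function of the
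input.
The total is $O(nd+n\lg n+(n^2/d)\lg d)$.
Take $d=\Theta(\sqrt{n\lg n})$.
\end{proof}

\subsection{Diagonal Sums on the Real RAM via Caching}

\begin{theorem}\label{sumram}
Diagonal sums can be found in $O(n^2(\lg\lg n)^2/\lg n)$ time on a real RAM.
\end{theorem}

\begin{proof}
Take $w$ and $d=w^2$ as in Section~\ref{sec:cache}, and cut each diagonal into
$n/w$ \emph{runs} of $w$ consecutive entries.
Sorting a specified run of a tile by insertion sort is a task: it takes
$O(w^2)$ time, uses $w$ positions, and returns a permutation, written as a
number in base $w$.
A tile has $dw$ runs, so Lemma~\ref{cache} sorts all $n^2/w$ runs in
$O(n^2/w)$ time.
A table of digits gives constant-time access to each sorted run.
Lemma~\ref{select} then finds the $r_s$ smallest entries of diagonal $s$, as
prefixes of its sorted runs, in $O((n/w)\lg w)$ time.

It remains to add up these prefixes.
Suppose a run of diagonal $s$ starts at index $i$ and is sorted by $\pi$.
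Its $q$ smallest entries have sum
\[
  \sum_{h<q}x_{i+\pi(h)}-\sum_{h<q}y_{i+s+\pi(h)} .
\]
We tabulate both kinds of sum in advance, for every starting index, every
$\pi$, and every $q\le w$, in $n\,w^{O(w)}=O(n^{3/2})$ time.
Each prefix then costs $O(1)$, and the total time is $O((n^2/w)\lg w)$.
\end{proof}

Theorems \ref{redsum}, \ref{sumtree}, and \ref{sumram} now give items 3 and 5.

\begin{corollary}
Both $\ell_1$ necklace alignment and $(\median,+)$ convolution take
$O(n^2(\lg\lg n)^2/\lg n)$ time on a real RAM, and $O(n\sqrt{n\lg n})$ tests in
the nonuniform linear decision tree model.
\end{corollary}

A reader who wants only Toussaint's problem can sort the runs without
Lemma~\ref{cache}, and without any bad tiles.
Take $d=w^3$.
For each $y$-window, sort its own $O(d^2)$ differences and use all of them as
thresholds.
The type of a block of $w$ consecutive $x$-values then takes $w^2$ binary
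searches, which is $O(d)$ time.
By \eqref{trick}, this type and the place of the block in its tile determine
the order of all $d$ runs over the block.
Lemma~\ref{signs} again allows only $w^{O(w)}$ types, so we can cache these
orders in one trie per $y$-window, at amortized cost $O(1)$ per run.

\section{Conclusion}

The real RAM bounds of \cite{BCD} for $\ell_1$ and $\ell_\infty$ alignment rest
on two elementary facts.
Few pairs of differences fall strictly between the same two quantiles, and
$O(w)$ numbers can sit among those quantiles in only $w^{O(w)}$ ways.
For minima, one lookup stands for $w^2$ entries, because each diagonal needs to
remember only one position.
For sums, one lookup stands for only $w$ entries.
Can an equally short argument save a second logarithmic factor for $\ell_1$
alignment?

\end{document}
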